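\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\lra}{\longrightarrow}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fb}{\overline F}
\newcommand{\AAut}{\mathbf{Aut}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Id}{\mathrm{Id}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Abelian varieties as automorphism groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Florence, the abelian varieties over a field $F$ that occur as
automorphism group schemes of smooth projective $F$-varieties are exactly those
with finitely many group automorphisms over $\Fb$. This extends results of
Lombardo--Maffei and of Blanc--Brion. We give a short proof, which is the same
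for all fields. It rests on one explicit rational curve and the pigeonhole
principle.

\medskip
\noindent\textsc{R\'esum\'e.}
D'apr\`es Florence, les vari\'et\'es ab\'eliennes sur un corps $F$ qui se
r\'ealisent comme sch\'emas d'automorphismes de $F$-vari\'et\'es projectives
lisses sont celles qui n'ont qu'un nombre fini d'automorphismes de groupe sur
$\Fb$. Nous en donnons une preuve courte, la m\^eme pour tous les corps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Which abelian varieties $A$ over a field $F$ are the full automorphism group
scheme of a smooth projective $F$-variety? The answer is: those for which
$\Aut_{gp}(\overline A)$ is finite. This is due to Lombardo and Maffei \cite{LM}
for $F=\mathbb C$, to Blanc and Brion \cite{BB} for $F$ algebraically closed, and
to Florence \cite{F1} in general.

Florence blows up an auxiliary abelian variety. To build it, and the centre of
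the blowup, he uses simple abelian varieties of large dimension (obtained from
complex multiplication and Honda--Tate theory), Weil restriction, and Bertini
theorems, including those over finite fields.

The papers \cite{LM} and \cite{BB} instead form a quotient $(A\times Y)/H$, where
$H\subset A$ is finite and $\AAut(Y)=H$. The difficulty is then to find $Y$. In
\cite{LM}, it is a complex surface with cyclic automorphism group. In \cite{BB},
$H=A[n]$ and $Y$ is a blowup of $(\PP^1)^r$, whose automorphisms are determined
through a detailed study of its effective curves. Over a general field, $Y$ must
also account for the Galois action on $A[n]$. A suitable $Y$ can be drawn from
Florence's later and much longer realisation of all linear algebraic groups
\cite{F2}. See also Bragg \cite{Bra}, who realises finite \'etale groups by curves.

We keep the quotient construction of \cite{LM} and \cite{BB}. Our contribution is
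an elementary construction of $Y$, valid for every finite \'etale group over every
field. We also shorten the passage from $Y$ to the quotient, by treating vector
fields first. No result of the five papers just cited is used. The price is a
large dimension, whereas \cite{LM} achieves $\dim A+2$ over $\mathbb C$.

\subsection{Sketch of the construction.}
Choose $n$, invertible in $F$, so that $\Aut_{gp}(\overline A)$ acts faithfully on
$H:=A[n]$, and embed $H$ in some $\PGL_{N+1}$. The curve
\[ t\longmapsto (1:t:\cdots:t^{N-1}:t^d+t^{d-2}+t^{d-3}) \]
has no projective symmetry, for suitable $d$. Take many points on it, and let
$\Sigma$ be the union of their $H$-orbits. A projective transformation preserving
$\Sigma$ must carry the curve to one of its $H$-translates, and so belongs to $H$.
The variety we want is
\[ X:=(A\times \mathrm{Bl}_\Sigma\,\PP^N)/H. \]

\section{Notation.}

This section also lists the classical facts that we rely on.

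\subsection{Geometry over $F$.}\label{geom}
We fix a field $F$ and closures $F\subset F_s\subset\Fb$, separable and algebraic.
A bar denotes base change to $\Fb$. Varieties are separated, of finite type and
geometrically integral.

For a smooth projective $F$-variety $X$, the automorphism functor is a group
scheme $\AAut(X)$, locally of finite type, whose Lie algebra is the space
$H^0(X,TX)$ of vector fields (\cite{MO}, Theorem 3.7 and Lemma 3.4). Its formation
commutes with field extensions, and its group of $F$-points is written $\Aut(X)$.

If a finite \'etale $F$-group $H$ acts freely on a smooth projective $F$-variety
$Z$, then the quotient $Z/H$ is a smooth projective $F$-variety, and $Z\to Z/H$ is
an $H$-torsor, in particular \'etale (\cite{Mu}, \S7, and Galois descent).

We use B\'ezout's theorem in the following form: two distinct irreducible curves
of degree $d$ in $\PP^N_{\Fb}$ have at most $d^2$ common points.

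\subsection{Abelian varieties.}\label{ab}
Let $A$ be an abelian variety over $\Fb$. We write $\End_{gp}(A)$ for its ring of
group endomorphisms, $\Aut_{gp}(A)$ for the units of that ring, and $t_a$ for the
translation by $a$. The following facts are standard; see \cite{Mu}.
\begin{enumerate}
\item[(a)] Multiplication by $n\geq1$ is surjective. If $n$ is invertible in $F$,
its kernel $A[n]$ is finite \'etale, and the union of these $A[n]$ is dense in $A$.
\item[(b)] Every morphism from a rational variety to $A$ is constant.
\item[(c)] The additive group $\End_{gp}(A)$ is finitely generated.
\item[(d)] For a line bundle $L$ on $A$, the homomorphism
$\varphi_L:A\to\Pic^0(A)$, $a\mapsto t_a^*L\otimes L^{-1}$, depends only on $L$
modulo $\Pic^0(A)$. If $L$ is ample, it is an isogeny, so that
$\psi\circ\varphi_L=n\,\Id$ for some homomorphism $\psi$ and some $n\geq1$.
\item[(e)] An action of $A$ on a variety $X$ with a fixed point is trivial. (This
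is the rigidity lemma, applied to $A\times X\to X$.)
\end{enumerate}
Only (a) and (b) are needed for the implication $1)\Rightarrow2)$ below.

\section{Statement of the theorem.}

\begin{thm}[Florence \cite{F1}]
For any field $F$ and any abelian variety $A$ over $F$, these two conditions are
equivalent.
\begin{enumerate}
\item[1)] $G:=\Aut_{gp}(\overline A)$ is a finite group.
\item[2)] $A\simeq\AAut(X)$ as $F$-group schemes, for some smooth projective
$F$-variety $X$.
\end{enumerate}
\end{thm}

The main implication, $1)\Rightarrow2)$, occupies Sections \ref{aux} and
\ref{main}. The other one, for which \cite{F1} refers to \cite{BB}, is proved in
Section \ref{conv}.

\section{Auxiliary results.}\label{aux}

\subsection{Blowups.}
The first lemma is of a well-known kind. For related and more general statements,
see \cite{L} and \cite{F2}, \S\S5--6.

\begin{lem}\label{blow}
Work over $\Fb$. Let $Y$ be the blowup of $\PP^N$, $N\geq3$, at a finite set of
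points $\Sigma$.
\begin{enumerate}
\item[(i)] Every automorphism of $Y$ is the lift of some $g\in\PGL_{N+1}(\Fb)$
with $g\Sigma=\Sigma$.
\item[(ii)] Every vector field on $Y$ is the lift of a vector field on $\PP^N$
that vanishes on $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
For $s\in\Sigma$, let $E_s\simeq\PP^{N-1}$ be the exceptional divisor over $s$. Its
normal bundle is $\mathcal O(-1)$. View $U:=\PP^N-\Sigma$ as an open subset of $Y$.

(i) Let $\phi\in\Aut(Y)$ and $D:=\phi(E_s)$. Then $D\cdot\gamma<0$ for every curve
$\gamma\subset D$. Suppose that $D$ is not one of the exceptional divisors. If $D$
meets some $E_{s'}$, it cuts out a hypersurface of $E_{s'}\simeq\PP^{N-1}$. This
hypersurface is ample, and contains a curve $\gamma$ because $N\geq3$; hence
$D\cdot\gamma>0$. Otherwise, $D\subset U$ is a hypersurface of $\PP^N$, and
$D\cdot\gamma>0$ for every curve $\gamma\subset D$. Both cases are absurd.

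So $\phi$ permutes the $E_s$, and restricts to an automorphism of $U$. Removing
$\Sigma$ from $\PP^N$ changes neither the Picard group nor the sections of line
bundles. Thus $\phi$ preserves $\mathcal O_U(1)$, the only generator of $\Pic(U)$
with non-zero sections, and is given on $U$ by some $g\in\PGL_{N+1}(\Fb)$. From
$gU=U$, we get $g\Sigma=\Sigma$.

(ii) Let $\xi$ be a vector field on $Y$. Since $\Sigma$ has codimension $\geq2$,
$\xi_{\vert U}$ extends to $\PP^N$. Take affine coordinates $x_1,\ldots,x_N$ centred
at $s\in\Sigma$. For $i\neq j$, the function $u:=x_i/x_j$ is regular at the generic
point of $E_s$, and therefore so is $\xi(u)$. Hence
\[ \xi(x_i)-u\,\xi(x_j)=x_j\,\xi(u) \]
vanishes along $E_s$. On $E_s$, the functions $\xi(x_i)$ and $\xi(x_j)$ are constant,
equal to their values at $s$, whereas $u$ is not constant. So both values are zero.
\end{proof}

\subsection{A curve without symmetries.}\label{curve}
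Given $N\geq3$, choose an integer $d\geq N+3$, invertible in $F$. Put
\[ P(t):=t^d+t^{d-2}+t^{d-3},\qquad c(t):=(1,t,\ldots,t^{N-1},P(t)). \]
The map $t\mapsto[c(t)]$ is a closed immersion of $\mathbb A^1$ into
$\mathbb A^N\subset\PP^N$, defined over the prime field. The closure of its image in
$\PP^N_{\Fb}$ is an irreducible curve $C=\mathbb A^1\cup\{\infty\}$ of degree $d$,
where $\infty=(0:\cdots:0:1)$.

\begin{lem}\label{rigid}
If $g\in\PGL_{N+1}(\Fb)$ sends more than $d^2$ points of $C$ into $C$, then $g=\Id$.
\end{lem}

\begin{proof}
By B\'ezout's theorem, $gC=C$. The point $\infty$ is singular on $C$: the affine
coordinates $t^i/P(t)$, $0\leq i<N$, all vanish there to order $\geq2$ in $1/t$. Being
the only singular point, it is fixed by $g$. So $g$ acts on $\mathbb A^1$, by
$t\mapsto at+b$ with $a\neq0$.

If $M$ is a matrix representing $g$, then $Mc(t)=\lambda(t)\,c(at+b)$. Here $\lambda$ is
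a polynomial (look at the first coordinate) without roots. After scaling $M$, we
thus have
\[ Mc(t)=c(at+b). \]
By the last coordinate, $P(at+b)$ is a linear combination of
$1,t,\ldots,t^{N-1}$ and $P(t)$. Therefore
\[ \deg\big(P(at+b)-a^dP(t)\big)<N\leq d-3. \]
The coefficient of $t^{d-1}$ gives $da^{d-1}b=0$, so $b=0$. Those of $t^{d-2}$ and
$t^{d-3}$ then give $a^{d-2}=a^d=a^{d-3}$, so $a=1$. Since the vectors $c(t)$ span
$\Fb^{N+1}$, we get $M=\Id$.
\end{proof}

\subsection{Finite \'etale groups.}

\begin{prop}\label{finite}
Let $H$ be a finite \'etale $F$-group. Then $H\simeq\AAut(Y)$, where $Y$ is the blowup
of some $\PP^N_F$ along a finite \'etale subscheme. In particular, $Y$ is smooth,
projective and rational.
\end{prop}

\begin{proof}
The direct sum of the regular representation of $H$ and of the trivial
representation $F^3$ gives an embedding of $F$-groups $H\subset\PGL_{N+1}$, with
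$N=|H|+2\geq3$. Take $d$, $c$ and $C$ as in \S\ref{curve}. Choose $m>|H|\,d^2$,
invertible in $F$, and set
\[ S:=\{[c(\zeta)]:\zeta\in F_s,\ \zeta^m=1\}\subset C,\qquad
\Sigma:=\bigcup_{h\in H(F_s)}hS. \]
Note that $|S|=m$. The finite set $\Sigma\subset\PP^N(F_s)$ is stable under
$\mathrm{Gal}(F_s/F)$ and under $H(F_s)=H(\Fb)$. It thus defines an $H$-stable finite
\'etale subscheme of $\PP^N_F$. The action of $H$ lifts to a faithful action on
$Y:=\mathrm{Bl}_\Sigma\,\PP^N_F$.

By Lemma \ref{blow}(i), an automorphism of $\overline Y$ comes from some
$g\in\PGL_{N+1}(\Fb)$ with $gS\subset\Sigma$. By the pigeonhole principle, $g$ sends
more than $d^2$ points of $S$ into one and the same $hS$. Lemma \ref{rigid}, applied
to $h^{-1}g$, gives $g=h$.

By Lemma \ref{blow}(ii), a vector field on $\overline Y$ comes from a vector field on
$\PP^N$ vanishing on $S$. By the Euler sequence, the latter is induced by a matrix $M$
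for which all points of $S$ are eigenlines. Adding a scalar to $M$ does not change the
vector field, so we may take $M$ invertible. By Lemma \ref{rigid} again, $M$ is scalar,
and the vector field is zero.

Thus $\AAut(Y)$ is \'etale, and $H\to\AAut(Y)$ is bijective on $\Fb$-points. It is
therefore an isomorphism.
\end{proof}

\section{Proof of the implication $1)\Rightarrow2)$.}\label{main}

\subsection{Construction of $X$.}
Suppose that $G$ is finite. By \ref{ab}(a), each $v\neq\Id$ in $G$ moves some torsion
point whose order is invertible in $F$. Let $n$ be the product of these orders, and
put $H:=A[n]$. Then $H$ is finite \'etale, and $G$ acts faithfully on $H(\Fb)$.

Take $Y$ with $\AAut(Y)=H$, as in Proposition \ref{finite}. The action
$h\cdot(a,y):=(a-h,h\cdot y)$ of $H$ on $A\times Y$ is free. By \S\ref{geom},
\[ X:=(A\times Y)/H \]
is a smooth projective $F$-variety. Write $[a,y]$ for the class of $(a,y)$. The group
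$A$ acts on $X$ by $a'\cdot[a,y]:=[a'+a,y]$, whence a homomorphism
\[ \tau:A\lra\AAut(X). \]
The morphism $f:X\to A$, $[a,y]\mapsto na$, satisfies
\begin{equation}\label{eq}
f(a\cdot x)=na+f(x).
\end{equation}
We identify its fibre $f^{-1}(0)=(H\times Y)/H$ with $Y$, via $y\mapsto[0,y]$. Since
$[h,y]=[0,h\cdot y]$, the subgroup $H\subset A$ acts on this fibre by its given action
on $Y$.

\subsection{Proof that $\AAut(X)\simeq A$.}
To show that $\tau$ is an isomorphism, we may extend scalars and assume $F=\Fb$.

By \eqref{eq}, the scheme-theoretic kernel of $\tau$ lies in $H$, which acts faithfully
on $Y$. So $\tau$ is a closed immersion. Vector fields on $X$ pull back injectively to
the \'etale cover $A\times Y$, and
\[ H^0(A\times Y,T(A\times Y))=H^0(A,TA)\oplus H^0(Y,TY)=\Lie(A). \]
Hence $\dim\Lie(\AAut(X))\leq\dim A\leq\dim\AAut(X)$. It follows that $\AAut(X)$ is
smooth, with identity component $A$. It remains to see that every $\phi\in\Aut(X)$
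lies in $A(F)$. For this, we are free to compose $\phi$ with elements of $A(F)$.

Since $Y$ is rational, $f\circ\phi$ is constant on $Y$. By \eqref{eq} and
\ref{ab}(a), we may assume that this constant is $0$. Then $\phi(Y)\subset Y$, with
equality for dimension reasons. Since $\Aut(Y)=H(F)$, we may further assume that
$\phi_{\vert Y}=\Id$.

The identity component $A$ is normal in $\AAut(X)$, so conjugation by $\phi$ induces
some $v\in G$. For all $a\in A(F)$ and $y\in Y(F)$, we get
\[ \phi(a\cdot y)=v(a)\cdot\phi(y)=v(a)\cdot y. \]
For $a\in H(F)$, the left side is $a\cdot y$. As $v(a)\in H(F)$ and $H$ acts faithfully
on $Y$, this forces $v(a)=a$. By the choice of $n$, we have $v=\Id$. So $\phi$ fixes
all points $a\cdot y=[a,y]$ of $X$, and $\phi=\Id$. \qed

\section{Proof of the implication $2)\Rightarrow1)$.}\label{conv}

The idea here is that of \cite{LM}, \S2, and \cite{BB}, \S3. Those papers quote a form
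of the Nishi--Matsumura theorem from work of Brion (see \cite{Bri}). We recall the
classical line bundle argument for the case needed.

We may assume $F=\Fb$. Let $A=\AAut(X)$. We first build a morphism $f:X\to A$
satisfying \eqref{eq}, for some $n\geq1$. By \ref{ab}(e), no non-zero abelian
subvariety of $A$ fixes a point of $X$. So the orbit maps $o_x:A\to X$,
$a\mapsto a\cdot x$, are finite. Pick an ample line bundle $L$ on $X$ and a point
$x_0\in X(F)$. The line bundles $L_x:=o_x^*L$ are ample, and form a family
parametrised by the connected variety $X$. This yields a morphism
\[ \theta:X\lra\Pic^0(A),\qquad x\longmapsto L_x\otimes L_{x_0}^{-1}. \]
From $L_{a\cdot x}=t_a^*L_x$ and \ref{ab}(d), we get
$\theta(a\cdot x)=\varphi_{L_{x_0}}(a)+\theta(x)$. Choose $\psi$ and $n$ with
$\psi\circ\varphi_{L_{x_0}}=n\,\Id$. Then $f:=\psi\circ\theta$ satisfies \eqref{eq}.

Put $R:=\End_{gp}(A)$. The ring $R/nR$ is finite by \ref{ab}(c), so it suffices to show
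that $G\to(R/nR)^\times$ is injective. Let $v=\Id+nw$ belong to $G$, with $w\in R$.
Define $\phi:X\to X$ by
\[ \phi(x):=w(f(x))\cdot x. \]
By \eqref{eq}, we have $f\circ\phi=v\circ f$ and $\phi(a\cdot x)=v(a)\cdot\phi(x)$.
Now $v^{-1}=\Id+nw'$, with $w':=-wv^{-1}$. The morphism $\phi'$ built in the same way
from $w'$ is inverse to $\phi$, because $w'v+w=0=wv^{-1}+w'$. Thus $\phi$ belongs to
$\Aut(X)=A(F)$, and so commutes with the action of $A$. That action being faithful,
$v=\Id$. \qed

\end{document}
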